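\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,a4wide}
\numberwithin{equation}{section}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\pphww}{$pp\to H^0W^+W^-+X$}
\newcommand{\qqhww}{$q\bar q\to H^0W^+W^-$}
\newcommand{\gghww}{$gg\to H^0W^+W^-$}
\newcommand{\M}{{\cal M}}
\newcommand{\R}{{\cal R}}

\begin{document}

\title{Two-loop QCD corrections to associated Higgs boson production
with a W boson pair at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The production of a Higgs boson together with a W-boson pair tests the
couplings of the Higgs boson to the weak bosons. Its QCD corrections have so
far been known at next-to-leading order, supplemented by lowest-order gluon
fusion. We derive the two-loop amplitude of \qqhww\ in QCD with massless
quarks, with its full dependence on colour, helicities and boson masses. We
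show that, to all orders in $\alpha_s$ and for any number of partons, the
amplitude is an explicit linear combination of two off-shell W-pair amplitudes
and of Drell-Yan currents. The two-loop result therefore follows from published
four-point form factors, without any five-point integral. It gives a formula
for the cross section at next-to-next-to-leading order, and the same reduction
gives the two-loop light-quark amplitude of \gghww. At the production threshold
we evaluate the one-loop correction and the leading-$n_f$ non-singlet
corrections of all higher orders in closed form. For $m_H=125$~GeV the one-loop
squared amplitude at threshold exceeds the one obtained with the Drell-Yan form
factor alone by a factor $1+1.97\,\alpha_s/\pi$. The results are analytic, and
they do not include loops of third-generation quarks in the quark channels.
\end{abstract}

\newpage

\section{Introduction}

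In the standard model (SM) the masses of the weak bosons and their couplings to
the Higgs boson have a common origin. Since the discovery of the Higgs boson
\cite{discovery}, testing this relation has been a central task of the Large
Hadron Collider (LHC). The process \pphww\ is useful for this purpose because
the $H^0W^+W^-$ and $H^0Z^0Z^0$ couplings interfere in it already at the
leading order (LO) \cite{early}.

The next-to-leading order (NLO) QCD corrections to this process were first
calculated by Song et al.\ \cite{Song}. Including the subprocess \gghww, they
found K-factors between $1.48$ and $1.64$ for $m_H$ between $100$ and
$160$~GeV. The NLO calculation was later matched to parton showers
\cite{MG5,Baglio1}. The gluon-fusion and $b\bar b$ channels were studied in
Refs.~\cite{Baglio2,Agrawal}, and the electroweak corrections in
Ref.~\cite{Bi}. The NLO scale uncertainty at $14$~TeV is about $2\%$
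\cite{Baglio1}. This may underestimate the missing terms: in W-pair production
the next-to-next-to-leading order (NNLO) corrections are about $10\%$
\cite{WWNNLO}. To our knowledge, no two-loop amplitude or NNLO result has been
published for $H^0W^+W^-$ production.

Two-loop amplitudes with five legs, three of them massive, are in general very
difficult. For $H^0V$ production a similar difficulty is avoided because the
Higgs boson is radiated from a Drell-Yan current \cite{VH}. That argument does
not cover the $t$-channel diagrams of $H^0W^+W^-$ production. On the other
hand, the two-loop amplitudes for two off-shell vector bosons are known in
quark-antiquark annihilation \cite{Caola,GMT} and in gluon fusion \cite{ggVV}.
They were calculated for conserved decay currents, whereas the current of
$W^*\to WH^0$ is not conserved. At one loop, effective polarization vectors and
Ward identities have been used to organize multi-boson amplitudes
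\cite{Zeppenfeld}, and the W-pair amplitude has been written as a universal
factor times the Born amplitude plus a finite $t$-channel remainder \cite{DKS}.
We build on these ideas.

In this paper we reduce the $H^0W^+W^-$ amplitude to off-shell W-pair
amplitudes and Drell-Yan currents at all orders in $\alpha_s$. We obtain from
this the two-loop amplitude, Eq.~(\ref{main}), and the NNLO cross section,
Eq.~(\ref{NNLO}). The light-quark calculation of Ref.~\cite{Song} is thereby
extended by one order in $\alpha_s$. We do not perform the numerical
integration over phase space and parton distributions, so no NNLO K-factor is
quoted. Section II contains the reduction and the LO cross section. Section III
treats the virtual, real and gluon-fusion contributions and combines them. In
section IV we evaluate the corrections at threshold, and section V is a summary.

\section{The amplitude and the LO cross section of the \pphww\ process}

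We take the $n_f=4$ quarks $u,d,c,s$ to be massless, so that they form $n_g=2$
doublets without Yukawa couplings, and we use a unit CKM matrix. Loops of top
and bottom quarks first enter the cross section at ${\cal O}(\alpha_s^2)$ and
form a separately gauge-invariant set. They are known in the gluon-fusion
channel \cite{Song,Baglio2}, and we leave them out of the quark channels. For
comparison, the top-Yukawa terms of this order in $H^0V$ production amount to
$1$--$3\%$ \cite{Brein}.

For arbitrary partonic states $i$ and $f$ we consider
\begin{equation}
i\to f+H^0(p_3)+W^+(p_4)+W^-(p_5),
\end{equation}
at order $g^3$ in the weak coupling and at any order in $\alpha_s$. We write
$e_4,e_5$ for the complex-conjugated polarization vectors, and
\begin{equation}
P=p_3+p_4+p_5,\qquad k_4=p_3+p_4,\qquad k_5=p_3+p_5,\qquad
m_{45}^2=(p_4+p_5)^2 .
\end{equation}
The quarks couple through
\begin{equation}
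{\cal L}=\frac{g}{\sqrt2}\,(W^+\!\cdot j^++W^-\!\cdot j^-)
+g s_W\,A\cdot j^{\rm em}+\frac{g}{c_W}\,Z\cdot(j^3-s_W^2j^{\rm em}),
\end{equation}
where $j^{\pm,3}_\mu=\sum\bar\Psi_L\gamma_\mu T^{\pm,3}\Psi_L$ is summed over
the doublets and $[T^+,T^-]=2T^3$.

We use the unitary gauge. An electroweak tree with $m$ external bosons that is
attached to the quark lines at $n$ points carries the factor $g^{m+2n-2}$. At
order $g^3$ each tree is therefore attached exactly once, through a vector
boson. No such tree ends on the Higgs boson alone. The only possible groupings
are
\begin{equation}\label{groups}
\{H^0W^+\}\{W^-\},\qquad \{W^+\}\{H^0W^-\},\qquad \{H^0W^+W^-\}.
\end{equation}
All QCD effects are thus contained in the matrix elements of one and of two
currents,
\begin{align}
J^a_\mu&=\langle f|j^a_\mu(0)|i\rangle,\qquad a=3,\ {\rm em},\\
S(a,k;b,l)&=i\,a^\mu b^\nu\int d^Dx\,e^{ik\cdot x}
\langle f|T\,j^-_\mu(x)\,j^+_\nu(0)|i\rangle,\qquad k+l=P .
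\end{align}
The currents are conserved. There is no gluonic anomaly, because the isospin
generators are traceless. Integrating by parts and using
$[\int d^3x\,j^\mp_0,\,j^\pm_\nu]=\mp2j^3_\nu$, we get the Ward identities
\begin{equation}\label{Ward}
S(k,k;b,l)=2J^3\!\cdot b,\qquad S(a,k;l,l)=-2J^3\!\cdot a,\qquad P\cdot J^a=0 .
\end{equation}

We construct the electroweak trees recursively, as in Ref.~\cite{BG}. A source
$K^\mu$ of momentum $k$ produces the vector field
$[K-k\,(k\cdot K)/m_V^2]/(k^2-m_V^2)$. For the groups $\{H^0W^\pm\}$ the source
is $gm_We_i$ $(i=4,5)$, and the field can be split as
\begin{equation}\label{split}
a_i=b_i-\lambda_ik_i,\qquad
b_i=\frac{gm_W}{k_i^2-m_W^2}\Big(e_i-k_i\frac{k_i\cdot e_i}{k_i^2}\Big),\qquad
\lambda_i=\frac{g}{m_W}\frac{k_i\cdot e_i}{k_i^2}.
\end{equation}
By construction $b_i\cdot k_i=0$. In the Yang-Mills equation, the fields
$W^-=a\,e^{ik\cdot x}$ and $W^+=b\,e^{il\cdot x}$ generate the source $gV$ for
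$W^3=c_WZ+s_WA$, with
\begin{equation}
V(a,k;b,l)=(a\cdot b)(l-k)+[(2k+l)\cdot b]\,a-[(k+2l)\cdot a]\,b .
\end{equation}
We need the two combinations
\begin{equation}
V_0=V(e_4,p_4;e_5,p_5),\qquad U=V(a_4,k_4;e_5,p_5)+V(e_4,p_4;a_5,k_5).
\end{equation}
Since $(p_4+p_5)\cdot V_0=0$, the W pair produces the Z field
$gc_WV_0/(m_{45}^2-m_Z^2)$, which can radiate the Higgs boson with the coupling
$gm_Z^2/m_W$. The group $\{H^0W^+W^-\}$ therefore gives the photon field
$gs_WU/P^2$ and the Z field $gc_WY_Z$, where
\begin{equation}
Y_Z=\frac{1}{P^2-m_Z^2}\Big[U+\frac{gm_Z^2}{m_W}\,\frac{V_0}{m_{45}^2-m_Z^2}\Big].
\end{equation}
Terms proportional to $P^\mu$ drop out by Eq.~(\ref{Ward}). The sum over the
groupings (\ref{groups}) is
\begin{equation}
\M=\frac{g^2}{2}\big[S(a_4,k_4;e_5,p_5)+S(e_4,p_4;a_5,k_5)\big]
+g^2s_W^2\frac{J^{\rm em}\!\cdot U}{P^2}+g^2(J^3-s_W^2J^{\rm em})\cdot Y_Z .
\end{equation}
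Inserting Eq.~(\ref{split}) and applying Eq.~(\ref{Ward}) to the terms with
$\lambda_i$, we obtain the reduction formula
\begin{equation}\label{reduction}
\M=\frac{g^2}{2}\big[S(b_4,k_4;e_5,p_5)+S(e_4,p_4;b_5,k_5)\big]
+g^2\big[J^3\!\cdot Y_3+J^{\rm em}\!\cdot Y_{\rm em}\big],
\end{equation}
with
\begin{equation}
Y_3=Y_Z+\lambda_5e_4-\lambda_4e_5,\qquad
Y_{\rm em}=s_W^2\Big(\frac{U}{P^2}-Y_Z\Big).
\end{equation}
In Eq.~(\ref{reduction}) every polarization vector entering $S$ is orthogonal
to its momentum. This is the case covered by the existing diboson calculations.

Two properties check the signs. First, the identity
\begin{equation}
(k+l)\cdot V=(a\cdot b)(l^2-k^2)+(k\cdot a)(k\cdot b)-(l\cdot a)(l\cdot b)
\end{equation}
gives $P\cdot U=-gm_W\,e_4\cdot e_5+gm_W\,e_4\cdot e_5=0$, as electromagnetic
gauge invariance requires. Second, for longitudinal W bosons at high energy we
have $e_i\to p_i/m_W$ and $\lambda_i\to g/(2m_W^2)$. Up to multiples of $P$,
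\begin{equation}
\frac{U}{P^2}\to\frac{g\,(p_5-p_4)}{2m_W^3},\qquad
\frac{V_0}{m_{45}^2}\to\frac{p_4-p_5}{2m_W^2},
\end{equation}
so the leading terms cancel in both $Y_3$ and $Y_{\rm em}$, as unitarity
requires.

For $q(p_1)+\bar q(p_2)\to H^0W^+W^-$ we set $\hat s=P^2$, write
$\bar v=\bar v(p_2)$ and $u=u(p_1)$, and omit the unit colour matrix. The Born
amplitude $\M^{(0)}$ is Eq.~(\ref{reduction}) with
$J^{3}_\mu=T^3_q\,\bar v\gamma_\mu P_Lu$, $J^{\rm em}_\mu=Q_q\,\bar v\gamma_\mu u$
and
\begin{equation}
S^{(0)}=-\frac{\bar v\,\slashed b(\slashed p_1-\slashed k)\slashed a\,P_Lu}{(p_1-k)^2}
\quad(q=u,c),\qquad
S^{(0)}=-\frac{\bar v\,\slashed a(\slashed p_1-\slashed l)\slashed b\,P_Lu}{(p_1-l)^2}
\quad(q=d,s).
\end{equation}
For any amplitude $X$ we define the spin- and colour-averaged cross section
\begin{equation}\label{sigmahat}
\hat\sigma_q[X]=\frac{1}{24\hat s}\int(2\pi)^4\delta^{(4)}(p_1+p_2-P)
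\prod_{j=3}^5\frac{d^3p_j}{(2\pi)^32E_j}\sum_{\rm spins}|X|^2 .
\end{equation}
The LO partonic cross section is $\hat\sigma_q[\M^{(0)}]$.

\section{QCD corrections}

At ${\cal O}(\alpha_s^2)$ we need the two-loop amplitude of \qqhww, the
amplitudes with one and two additional partons, and the gluon-fusion amplitude.
We work in $D=4-2\epsilon$ dimensions, renormalize $\alpha_s$ in the
$\overline{\rm MS}$ scheme, and expand each quantity as
$X=\sum_n(\alpha_s/2\pi)^nX^{(n)}$.

\subsection{Virtual corrections to the subprocess \qqhww}

Through two loops, the diagrams in which a single current is attached to a
closed quark loop cancel. Their vector part vanishes by Furry's theorem, and
their axial part is proportional to $\sum_qT^3_q=0$. Hence
\begin{equation}\label{JF}
J^a_\mu=F(\hat s)\,J^{a(0)}_\mu+{\cal O}(\alpha_s^3),
\end{equation}
where $F=1+{\cal O}(\alpha_s)$ is the quark form factor of the Drell-Yan
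process \cite{formfactor}.

For $S$ we use the following result of Ref.~\cite{GMT}. Let $a\cdot k=b\cdot l=0$,
let $u$ have chirality $h=L$ or $R$, and define ten structures $T_j(a,k;b)$ by
\begin{align}
T_{1,2}&=\bar v\slashed k u\;(a\cdot p_1)(b\cdot p_{1,2}),&
T_{3,4}&=\bar v\slashed k u\;(a\cdot p_2)(b\cdot p_{1,2}),\nonumber\\
T_{5,6}&=\bar v\slashed a u\;(b\cdot p_{1,2}),&
T_{7,8}&=\bar v\slashed b u\;(a\cdot p_{1,2}),\nonumber\\
T_9&=\bar v\,\slashed a\slashed k\slashed b\,u,&
T_{10}&=\bar v\,\slashed b\slashed k\slashed a\,u .
\end{align}
The two-current diagrams fall into three classes. In classes A and B both
currents lie on the open quark line, with the current of momentum $k$ next to
the quark in class A and next to the antiquark in class B. In class C, which
starts at two loops, both lie on a closed loop. For unit vector couplings and
one flavour in that loop, class $X$ sums to
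$\sum_jA_j^{[X]}(\hat s,t,k^2,l^2)\,T_j$, where $t=(p_1-k)^2$. The nonzero Born
coefficients are
\begin{equation}
A_7^{[A]}=-\frac2t,\quad A_{10}^{[A]}=\frac1t,\qquad
A_8^{[B]}=\frac{2}{(p_2-k)^2},\quad A_9^{[B]}=-\frac{1}{(p_2-k)^2},
\end{equation}
which reproduce our $S^{(0)}$. The one- and two-loop coefficients are given in
Ref.~\cite{GMT} in terms of multiple polylogarithms, for general $N_c$ and
$n_f$, throughout the physical region with $k^2,l^2>0$.

For charged currents, flavour conservation selects class A for $q=u,c$ and
class B for $q=d,s$, and both require $h=L$. It also forbids a closed loop with
only one charged current. In class C each doublet gives the same diagrams as one
flavour with vector couplings, except for a factor $(1-\gamma_5)/2$ in the
trace. The $\gamma_5$ term cancels by charge conjugation \cite{GMT}. Therefore
\begin{equation}\label{Aj}
S=\sum_{j=1}^{10}A_jT_j,\qquad
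A_j=\delta_{hL}A_j^{[X_q]}+\frac{n_g}{2}A_j^{[C]},\qquad
X_{u,c}=A,\quad X_{d,s}=B .
\end{equation}

The infrared poles of a renormalized amplitude for $q\bar q$ annihilation into
colourless particles form a scalar factor that depends on the kinematics only
through $\hat s$ \cite{Catani,CCFFG}. This factor is the same for $F$ and for
each $A_j$. The ratios $A_j/F$ are thus finite at $\epsilon=0$, and their
expansion coefficients are
\begin{align}
D_j^{(1)}&=A_j^{(1)}-F^{(1)}A_j^{(0)},\nonumber\\
D_j^{(2)}&=A_j^{(2)}-F^{(1)}A_j^{(1)}-\big[F^{(2)}-(F^{(1)})^2\big]A_j^{(0)} .
\label{Dj}
\end{align}
One may equally insert the finite remainders of $A_j$ and $F$, provided that
both are defined with the same subtraction.

We now divide Eq.~(\ref{reduction}) by $F$. By Eq.~(\ref{JF}) the one-current
terms reduce to their Born values. Together with the Born part of $S/F$ they
make up $\M^{(0)}$. The amplitude through two loops is therefore
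\begin{equation}\label{FR}
\M=F(\hat s)\,\R,\qquad
\R=\M^{(0)}+\frac{\alpha_s}{2\pi}\R^{(1)}
+\Big(\frac{\alpha_s}{2\pi}\Big)^2\R^{(2)}+{\cal O}(\alpha_s^3),
\end{equation}
where, for $n=1,2$,
\begin{equation}\label{main}
\boxed{\begin{aligned}
\R^{(n)}=\frac{g^2}{2}\sum_{j=1}^{10}\Big[\,
&D_j^{(n)}\big(\hat s,(p_1-k_4)^2,k_4^2,m_W^2\big)\,T_j(b_4,k_4;e_5)\\
+\;&D_j^{(n)}\big(\hat s,(p_1-p_4)^2,m_W^2,k_5^2\big)\,T_j(e_4,p_4;b_5)\Big].
\end{aligned}}
\end{equation}
This is our main result. It uses no expansion in masses, in $1/N_c$ or in the
Higgs momentum. Because $k_4$ and $k_5$ are real timelike momenta of positive
energy, both sets of arguments lie in the physical region of Ref.~\cite{GMT},
and no analytic continuation is needed. One phase-space point requires two
evaluations of the diboson form factors. At one loop,
$2\,{\rm Re}\,F^{(1)}$ reproduces the poles $-2C_F/\epsilon^2-3C_F/\epsilon$
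found in Ref.~\cite{Song}.

The same derivation covers leptonic decays. For the final state
$H^0e^+\nu_e\mu^-\bar\nu_\mu$ with massless leptons, lepton-number conservation
allows only the two-current groupings in Eq.~(\ref{groups}), with each W boson
replaced by its lepton pair. All other diagrams, resonant or not, contain one
current. Eqs.~(\ref{FR}) and (\ref{main}) then hold with the complete tree
amplitude as $\M^{(0)}$. The vectors $e_{4,5}$ become the conserved lepton
currents times their couplings and W propagators, and the arguments $m_W^2$ of
$D_j$ become $p_5^2$ in the first term and $p_4^2$ in the second.

\subsection{Real parton emission subprocesses}

Eq.~(\ref{reduction}) holds for any states $i$ and $f$. It therefore also gives
the tree and one-loop amplitudes for $q\bar q\to H^0W^+W^-g$, the tree
amplitudes with four partons, and all their crossings.

The required diboson amplitudes are usually published with lepton currents in
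place of polarization vectors. This loses no information (see also
Ref.~\cite{DLMT}). Let $a$ be a complex vector orthogonal to a timelike momentum
$k$. In the rest frame of $k$, choose an axis perpendicular to ${\rm Re}\,a$ and
${\rm Im}\,a$, and write $k=l_1+l_2$ with real lightlike momenta along that
axis. The current $L^\mu=\langle l_1|\gamma^\mu|l_2]$ and its complex conjugate
span the plane perpendicular to the axis. They satisfy $L^2=0$ and
$L\cdot L^*=-2k^2$, so that
\begin{equation}
a^\mu=-\frac{(a\cdot L^*)\,L^\mu+(a\cdot L)\,L^{*\mu}}{2k^2}.
\end{equation}
Here $L^*$ is the lepton current of opposite helicity. Each $S$ in
Eq.~(\ref{reduction}) is thus a combination of four lepton-helicity amplitudes
at a single real phase-space point. The one-loop amplitudes with four leptons
and three partons are known analytically \cite{CDE}.

\subsection{Gluon-gluon fusion subprocess \gghww}

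For two incoming gluons and no outgoing partons, the light-quark currents $J^a$
vanish. The vector part is forbidden by charge conjugation, and the axial part
cancels within each doublet. The two charged currents lie on the same loop and
carry the weight $n_g/2$, as in Eq.~(\ref{Aj}). Hence
\begin{equation}\label{gg}
\M^{\rm light}_{gg}=\frac{g^2n_g}{4}
\big[S_{gg}(b_4,k_4;e_5,p_5)+S_{gg}(e_4,p_4;b_5,k_5)\big],
\end{equation}
where $S_{gg}$ is the amplitude for two gluons to produce two off-shell vector
bosons through one massless flavour with unit vector couplings. It is known at
one and two loops \cite{ggVV}, so Eq.~(\ref{gg}) gives the two-loop light-quark
amplitude of \gghww. This amplitude first contributes at ${\cal O}(\alpha_s^3)$.
At NNLO only the squared one-loop amplitude enters. For it one can use the
result including top and bottom loops \cite{Song,Baglio2}, whose hadronic cross
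section we call $\sigma_{gg}$.

\subsection{NNLO cross section for the \pphww\ process}

We combine the contributions by transverse-momentum subtraction \cite{CG}. Let
$M$, $y$ and $q_T$ be the mass, rapidity and transverse momentum of a colourless
system produced by $q\bar q$ annihilation. We use the following results of
Ref.~\cite{CCFFG}.
\begin{enumerate}
\item The $q_T$ distribution is the sum of a singular and a regular part. At
each order, the integral of the regular part over $q_T<Q_0$ vanishes as
$Q_0\to0$.
\item For each flavour, the singular part depends on the process only through
the Born cross section times a hard factor,
$H=\sum|(1-\tilde I)\M|^2/\sum|\M^{(0)}|^2$. The scalar subtraction factor
$\tilde I(\epsilon,M^2)$ is the same for all such processes.
\end{enumerate}
For the Drell-Yan process $H^{\rm DY}=|(1-\tilde I)F|^2$. Eq.~(\ref{FR}) then
gives
\begin{equation}\label{hard}
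H_q=H^{\rm DY}\,\frac{\sum|\R|^2}{\sum|\M^{(0)}|^2},
\end{equation}
where $\R$ is evaluated in four dimensions and
\begin{equation}
|\R|^2=|\M^{(0)}|^2+\frac{\alpha_s}{2\pi}\,2\,{\rm Re}\,\M^{(0)*}\R^{(1)}
+\Big(\frac{\alpha_s}{2\pi}\Big)^2
\Big[|\R^{(1)}|^2+2\,{\rm Re}\,\M^{(0)*}\R^{(2)}\Big]+{\cal O}(\alpha_s^3).
\end{equation}
The two-loop term of Eq.~(\ref{hard}) was the only missing ingredient of a fully
differential NNLO calculation for massless quarks.

For the distribution in $M$ and $y$ the result can be written compactly. Let
$\Sigma_q$ be the Drell-Yan cross section for a vector current that couples only
to the flavour $q$. We normalize it so that at the LO
\begin{equation}
\frac{d\Sigma_q}{dM^2dy}=\frac1s\big[G_q(x_1)G_{\bar q}(x_2)
+G_{\bar q}(x_1)G_q(x_2)\big],\qquad x_{1,2}=\frac{M}{\sqrt s}\,e^{\pm y},
\end{equation}
where $G$ denotes the parton distributions and $\sqrt s$ is the collider energy.
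Let $\hat\sigma_q[\R]$ be Eq.~(\ref{sigmahat}) at $\hat s=M^2$. By property 2
and Eq.~(\ref{hard}), the $q\bar q$-induced singular part of $d\sigma$ equals
that of $\sum_q\hat\sigma_q[\R]\,d\Sigma_q$. By property 1, the region $q_T<Q_0$
drops out of their difference as $Q_0\to0$. Therefore
\begin{align}
\frac{d\sigma^{\rm NNLO}}{dM^2dy}
={}&\sum_{q}\hat\sigma_q[\R]\,\frac{d\Sigma_q}{dM^2dy}+\frac{d\sigma_{gg}}{dM^2dy}
\nonumber\\
&+\lim_{Q_0\to0}\int_{Q_0^2}dq_T^2\left[\frac{d\sigma}{dM^2\,dy\,dq_T^2}
-\sum_q\hat\sigma_q[\R]\,\frac{d\Sigma_q}{dM^2\,dy\,dq_T^2}\right],
\label{NNLO}
\end{align}
where $q=u,d,c,s$ and all products are expanded through $\alpha_s^2$.

The Drell-Yan distribution in the first term is known analytically at NNLO
\cite{DY}. The two terms in the bracket start at ${\cal O}(\alpha_s)$. They
require only NLO calculations with one resolved parton, for which the amplitudes
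were described in section III.2. The two-loop amplitude (\ref{main}) enters only
the first term.

\section{Results at threshold and discussion}

We now evaluate $\R$ at $\sqrt{\hat s}=2m_W+m_H$, where all three bosons are at
rest. The basis $T_j$ degenerates at this point, so a direct calculation
provides a useful reference value for an implementation of Eq.~(\ref{main}). We
define
\begin{equation}
x=\frac{m_W}{2m_W+m_H},\qquad \bar x=1-x,\qquad
n=\frac{p_1-p_2}{\sqrt{\hat s}},\qquad \chi^\mu=\bar v\gamma^\mu P_Lu .
\end{equation}
At threshold $p_4=p_5=xP$, $k_4=k_5=\bar xP$ and $e_i\cdot P=0$. It follows that
$\lambda_i=0$, $V_0=U=0$ and $b_i=gx\,e_i/m_H$. Eq.~(\ref{reduction}) becomes
\begin{equation}
\M=\frac{g^3x}{2m_H}\sum_{\xi=x,\bar x}S(e_4,\xi P;e_5,\bar\xi P),
\qquad\bar\xi=1-\xi .
\end{equation}
Right-handed quarks contribute only through class C, which has no Born amplitude
to interfere with. Down-type quarks follow from up-type quarks by an isospin
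rotation. It is thus enough to consider a left-handed up quark.

The initial state has one unit of angular momentum along the beam. One
polarization vector must therefore point along $n$ and the other must be
transverse to the beam. CP invariance exchanges the two W bosons and relates the
two possibilities:
\begin{equation}
S=\frac{F}{\sqrt{\hat s}}\big[f(\xi)\,(n\cdot e_4)(\chi\cdot e_5)
+f(\bar\xi)\,(n\cdot e_5)(\chi\cdot e_4)\big].
\end{equation}
For a transverse vector $e$ we define $\phi$ by
$S(p_1,\xi P;e,\bar\xi P)=F\,\phi(\xi)\,\chi\cdot e$. Writing
$n=(2p_1-P)/\sqrt{\hat s}$ and using Eq.~(\ref{Ward}), we find
$f(\xi)=1/\xi-2\phi(\xi)$. At tree level $\phi=0$, because $\slashed p_1u=0$.
Consequently
\begin{align}
\M^{(0)}&=\frac{g^3\,[(n\cdot e_4)(\chi\cdot e_5)+(n\cdot e_5)(\chi\cdot e_4)]}
{2m_H(m_W+m_H)},\nonumber\\
\R&=\rho\,\M^{(0)},\qquad \rho=1-2x\bar x\,[\phi(x)+\phi(\bar x)].
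\label{rho}
\end{align}

At one loop, every diagram in which the vertex $\slashed p_1$ acts directly on
$u$ vanishes. Only one vertex diagram and the box remain. To obtain the
leading-$n_f$ terms at the same time, we multiply the gluon propagator by
$(-\ell^2/\hat s)^{-\delta}$ \cite{Beneke}. With $\hat s=1$ and
$Q=\bar\xi p_1-\xi p_2$, the Feynman-gauge result is
\begin{equation}
\phi\;\chi\cdot e=-\frac{\alpha_sC_F}{4\pi}\int\frac{d^4\ell}{i\pi^2}\,
\frac{(-\ell^2)^{-\delta}}{\ell^2(\ell-p_1)^2(\ell-Q)^2}
\Big[N_v+\frac{N_b}{(\ell+p_2)^2}\Big],
\end{equation}
where
\begin{align}
N_v&=-\bar v\,\slashed e\,\slashed Q\,\gamma^\alpha(\slashed Q-\slashed\ell)
\slashed p_1\slashed\ell\,\gamma_\alpha u\,/\,Q^2,\nonumber\\
N_b&=\bar v\,\gamma^\alpha(\slashed p_2+\slashed\ell)\,\slashed e\,
(\slashed Q-\slashed\ell)\slashed p_1\slashed\ell\,\gamma_\alpha u .
\end{align}
The numerators vanish in the soft and collinear regions. The only
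ultraviolet-divergent term is proportional to $\slashed p_1u=0$ in any dimension.
We may therefore work in four dimensions.

We assign Feynman parameters $z_0,\dots,z_3$ to the denominators in the order
shown. The identity $\gamma^\alpha\Gamma\gamma_\alpha=-2\Gamma^{\rm reversed}$,
valid for an odd string $\Gamma$, gives
$N_v\to-2\xi z_2(1-z_2)\,\chi\cdot e$. In the box we put
$\ell=\alpha p_1+\beta p_2+\ell_\perp$. The terms even in $\ell_\perp$ are
\begin{equation}
N_b\to2(\xi+\beta)\,\bar v\,\slashed\ell_\perp\slashed e\,\slashed\ell_\perp u
+2(1+\beta)\,\ell_\perp^2\,\chi\cdot e,
\end{equation}
and the first of them vanishes in the average over the two transverse
directions. The loop integration gives
$\phi=(\alpha_sC_F/4\pi)(2I_b-I_v)$, with
\begin{align}
I_v&=2\xi\int dz_1dz_2\,\frac{z_2(1-z_2)\,z_0^\delta}
{[\xi z_2(\bar\xi z_0-\xi z_1)-i0]^{1+\delta}}
=\frac{2\,\xi^{-\delta}\,h(\xi)}{(1-\delta)(2-\delta)},\\
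I_b&=\int dz_1dz_2dz_3\,\frac{(1-B)\,z_0^\delta}{[\xi\bar\xi z_2-AB-i0]^{1+\delta}},
\qquad A=z_1+\bar\xi z_2,\quad B=z_3+\xi z_2 .
\end{align}
In $I_v$ we substituted $z_0=(1-z_2)w$, and
\begin{equation}\label{h}
h(\xi)=\int_0^1\frac{dw\;w^\delta}{(w-\xi-i0)^{1+\delta}}
=\pi(\cot\pi\delta+i)+\sum_{m=0}^\infty\frac{\bar\xi^{\,m-\delta}}{m-\delta}.
\end{equation}
The last form follows from the substitution $\tau=1-\xi/w$.

In the box $z_0=1-A-B$, and the exchange $\xi\leftrightarrow\bar\xi$ amounts to
$A\leftrightarrow B$. The sum over $\xi=x,\bar x$ therefore replaces $1-B$ by
$1+z_0$. Integrating over $z_2$ at fixed $A$ and $B$, we get
\begin{equation}
x\bar x\sum_\xi I_b=\frac1\delta\int dA\,dB\,(1+z_0)\,z_0^\delta
\Big[(-AB-i0)^{-\delta}-\big(\min(xA,\bar xB)-AB-i0\big)^{-\delta}\Big].
\end{equation}
The first term is a Dirichlet integral. In the second term, on the region
$xA<\bar xB$, we put $A=\bar xz$ and $z_0=(1-z)w$. This turns $xA-AB$ into
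$\bar xz(1-z)(w-\bar x)$, and the $z$ integral is elementary. The other region
follows by $x\leftrightarrow\bar x$. We find
\begin{equation}
x\bar x\sum_\xi I_b=
\frac{4\pi\delta\,(\cot\pi\delta+i)
-\sum_\xi\xi^{1-\delta}\,[(3-\delta)g_0(\xi)+2g_1(\xi)]}
{\delta(1-\delta)(2-\delta)(3-\delta)},
\end{equation}
where $g_m(\xi)=\int_0^1dw\,w^{m+\delta}(w-\xi-i0)^{-\delta}$. Integrating the
derivatives of $w^{1+\delta}(w-\xi)^{-\delta}$ and
$w^{1+\delta}(w-\xi)^{1-\delta}$ gives
\begin{equation}
g_0=\bar\xi^{-\delta}+\delta\,\xi\,h,\qquad
2g_1=\bar\xi^{1-\delta}+(1+\delta)\,\xi\,g_0 .
\end{equation}
Inserting these results in Eq.~(\ref{rho}), we obtain
$\rho=1+(\alpha_s/2\pi)\,C_F\,r(x,\delta)$, with
\begin{align}
r(x,\delta)=\frac{2}{(1-\delta)(2-\delta)(3-\delta)}\Big\{&
\frac4\delta(x\bar x)^{-\delta}-4\pi(\cot\pi\delta+i)-2(x\bar x)^{1-\delta}
\nonumber\\
&+\sum_{\xi=x,\bar x}\xi^{1-\delta}\big[3-\delta+(1+\delta)\xi^2\big]h(\xi)\Big\}.
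\label{Borel}
\end{align}

Each renormalized quark loop in the gluon propagator multiplies it by
$(\alpha_sn_f/6\pi)[\ln(-\ell^2/\mu^2)-5/3]$. The longitudinal part of the
propagator again gives $\slashed p_1u=0$. The leading-$n_f$ terms of classes A
and B at all orders are therefore
\begin{equation}\label{largenf}
\rho=1+C_F\sum_{m=0}^\infty\Big(\frac{\alpha_s}{2\pi}\Big)^{m+1}
\Big(\frac{n_f}{3}\Big)^m
\Big(\ln\frac{\hat s}{\mu^2}-\frac53-\frac{\partial}{\partial\delta}\Big)^m
r(x,\delta)\Big|_{\delta=0}.
\end{equation}
We expand $h=h_0+\delta h_1+\dots$ and $r=r_0+\delta r_1+\dots$, where
\begin{equation}
h_0=\ln\frac{\bar\xi}{\xi}+i\pi,\qquad
h_1=-{\rm Li}_2(\xi)-\frac12\ln^2\bar\xi-\frac{\pi^2}{6}.
\end{equation}
The complete one-loop correction and the two-loop $n_f$ term are then given by
\begin{align}
r_0={}&-\frac13\sum_{\xi=x,\bar x}\xi\,(9-3\xi+2\xi^2)\ln\xi
-\Big(\frac23+i\pi\Big)x\bar x,\label{r0}\\
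r_1={}&\frac{11}{6}r_0+\frac23\ln^2(x\bar x)+\frac23x\bar x\ln(x\bar x)
+\frac{4\pi^2}{9}\nonumber\\
&+\frac13\sum_{\xi=x,\bar x}\xi\big[(3+\xi^2)(h_1-h_0\ln\xi)-(1-\xi^2)h_0\big].
\label{r1}
\end{align}

Two limits test these expressions. For $x\to0$ one W boson is soft. The
amplitude is then dominated by emission from an external quark, and $\rho$ must
tend to $1$. Indeed, for small $\delta$ the terms in braces in
Eq.~(\ref{Borel}) cancel in this limit. For $x=1/2$, $\rho$ is also the
correction factor for on-shell W-pair production at threshold. Eq.~(\ref{r0})
gives
\begin{equation}
|\rho|^2=1+\frac{\alpha_sC_F}{4\pi}\Big(\frac{32}{3}\ln2-\frac23\Big)
+{\cal O}(\alpha_s^2).
\end{equation}
This agrees with the threshold limit of the analytic one-loop result of
Ref.~\cite{Frixione}, once the form-factor contribution is removed from it.

For $m_W=80.4$~GeV and $m_H=125$~GeV we have $x=0.2813$. Eqs.~(\ref{r0}) and
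(\ref{r1}) give $r_0=1.477-0.635\,i$ and ${\rm Re}\,r_1=5.27$. At
$\mu^2=\hat s$ the threshold value of the hard factor is thus
\begin{equation}
\frac{H_q}{H^{\rm DY}}=1+1.97\,\frac{\alpha_s}{\pi}
+\big(-1.72\,n_f+c\big)\Big(\frac{\alpha_s}{\pi}\Big)^2+{\cal O}(\alpha_s^3).
\end{equation}
The constant $c$ contains the $C_F^2$, $C_FC_A$ and class-C terms. It is
determined by Eq.~(\ref{main}), but we have not evaluated it. For
$\alpha_s=0.1$ the one-loop term alone is $6\%$. Rescaling the Born cross
section by Drell-Yan corrections, which works well for $H^0V$ production, would
miss this contribution. The remainder $\R^{(2)}$ is needed for the same reason
at NNLO.

\section{Summary}

We have shown that, for massless quarks and to all orders in $\alpha_s$, the
amplitudes for $H^0W^+W^-$ production with any number of partons reduce to
off-shell W-pair amplitudes and Drell-Yan currents. This gives the full-colour
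two-loop amplitude of \qqhww, with or without leptonic W decays, in terms of
known four-point form factors. It also gives the two-loop light-quark amplitude
of \gghww. From the first of these we obtained the two-loop hard factor and an
NNLO formula for the \pphww\ cross section, one order beyond the existing QCD
calculations. At threshold we found closed forms for the one-loop correction and
for the leading-$n_f$ non-singlet terms of all orders. Two tasks remain for a
complete SM prediction at NNLO: the numerical integration of Eq.~(\ref{NNLO}),
and the calculation of the top- and bottom-quark loops in the quark channels.

\end{document}
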